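\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\begin{center}
{\Large\bf Spanning Trees and the Point Counts\\[.05in] of Arbitrary Schemes}\\[.2in]
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction.}
Attach a variable $x_e$ to each edge $e$ of a finite graph $G$, and put
$$ P_G(x)=\sum_T\prod_{e\notin T}x_e,\qquad Q_G(x)=\sum_T\prod_{e\in T}x_e, $$
where $T$ runs through the spanning trees of $G$. Write $f_G(q)$ and $g_G(q)$ for the numbers of points of $\F_q^{E(G)}$ at which $P_G\neq0$ and $Q_G\neq 0$, respectively. A triangle, for example, has $P_G=x_1+x_2+x_3$ and $Q_G=x_1x_2+x_1x_3+x_2x_3$, and both counts equal $q^2(q-1)$.

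Kontsevich conjectured in 1997 that $f_G(q)$ is always a polynomial in $q$. Stanley \cite{stanley} showed that the conjecture is equivalent to the same assertion for $g_G(q)$, and proved that $g_G(q)$ is a polynomial for complete graphs and for complete graphs with a clique or a star removed. Further positive results are due to Stembridge \cite{stem} and to Chung and Yang \cite{cy}. Belkale and Brosnan \cite{bb} then disproved the conjecture. They showed that every scheme $X$ of finite type over $\Z$ satisfies an identity
\begin{equation}\label{eq:bb}
 c(q)\cdot\#X(\F_q)=\sum_i c_i(q)f_{G_i}(q)
\end{equation}
for finitely many graphs $G_i$, where $c_i\in\Z[q]$ and $c$ is a product of factors $q^n-q$.

Two questions were left open by this theorem. First, as Brown and Schnetz \cite{bs} point out, (\ref{eq:bb}) does not say that the count of an individual graph can be arbitrary. Individual graphs have been matched with certain special schemes, among them $\mathrm{Spec}\,\F_2$ and a singular K3 surface \cite{bs,doryn,schnetz}. Second, Aluffi and Marcolli \cite{am} proved that in the Grothendieck ring of varieties the factor $q$ of $c(q)$ is indispensable, and asked whether all the other factors can be dropped. We settle both questions.

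\begin{theorem}\label{thm:g}
For every scheme $X$ of finite type over $\Z$ there are a simple graph $G$, an integer $N\geq0$ and a polynomial $R\in\Z[q]$ such that, for all prime powers $q$,
$$ g_G(q)=(q-1)\left(q^N\cdot\#X(\F_q)+R(q)\right). $$
\end{theorem}

None of the three ingredients $q-1$, $q^N$ and $R$ can be omitted (Proposition~\ref{prop:sharp}). For Kontsevich's own function we obtain the same conclusion with a higher power of $q-1$.

\begin{theorem}\label{thm:f}
For every scheme $X$ of finite type over $\Z$ there are a simple graph $G$, integers $N,N'\geq0$ and a polynomial $R\in\Z[q]$ such that, for all prime powers $q$,
$$ f_G(q)=q^N(q-1)^{N'}\cdot\#X(\F_q)+R(q). $$
\end{theorem}

Let $\LL$ be the class of the affine line in the Grothendieck ring $K_0(\mathrm{Var}_\Q)$.

\begin{theorem}\label{thm:am}
The classes of the projective hypersurfaces $P_G=0$, for connected graphs $G$, generate $K_0(\mathrm{Var}_\Q)[\LL^{-1}]$ as a module over $\Z[\LL,\LL^{-1}]$.
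\end{theorem}

The graph in Theorem~\ref{thm:g} is a complete graph with a forest removed and an independent set of vertices added. Section~\ref{sec:sum} expresses $g_G(q)$ for such graphs as a sum of terms $W(s)$, and Section~\ref{sec:poly} gives a condition under which $W(0)$ is a Laurent polynomial in $q$. In Sections~\ref{sec:sys} and \ref{sec:graph} we choose the forest so that the remaining terms essentially count the points of $X$. Theorems~\ref{thm:f} and \ref{thm:am} are proved in Sections~\ref{sec:f} and \ref{sec:k0}, and Section~\ref{sec:lim} describes the limits of the results.

\section{The Matrix-Tree Theorem and a character sum.}\label{sec:sum}
Let $\F=\F_q$, let $\psi$ be a nontrivial additive character of $\F$, and let $\one$ denote a vector of ones. We write $\chi(\cdot)$ for the truth value, $0$ or $1$, of a statement. A \emph{Laurent polynomial} means an element of $\Z[q,q^{-1}]$ that does not depend on the field.

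For $0\leq 2r\leq n$ put
$$ \varphi(n,r)=q^{-\binom{n+1}{2}}\sum_M\psi(M_{12}+M_{34}+\cdots+M_{2r-1,2r}), $$
summed over the nonsingular symmetric $n\times n$ matrices over $\F$. Sums of this kind are classical \cite{hodges}. For $r=0$ the sum is $g_{K_{n+1}}(q)$, which lies in $\Z[q]$ by \cite[Thm.~4.1]{stanley}, a result of MacWilliams \cite{macw}. Her method of bordering a matrix also gives the general case.

\begin{lemma}\label{lem:phi}
We have $q^{\binom{n+1}{2}}\varphi(n,r)=(-1)^rq^{r(n-r)}g_{K_{n-2r+1}}(q)$.
\end{lemma}

\begin{proof}
Let $r\geq1$. Fix the matrix $M'$ formed by the last $n-1$ rows and columns, and sum over $M_{11}$ and $y=(M_{12},\dots,M_{1n})$. If $M'$ is nonsingular, each $y$ admits $q-1$ values of $M_{11}$, and the sum is $0$. If $M'$ has nullity at least two, then $M$ is singular. If $\ker M'$ is spanned by $\kappa$, then $M$ is nonsingular exactly when $y\cdot\kappa\neq0$. The sum of $\psi(M_{12})$ is then $-q^{n-1}$ if $\kappa$ is proportional to the first coordinate vector, and $0$ otherwise. Thus the sum for $(n,r)$ is $-q^{n-1}$ times the sum for $(n-2,r-1)$, and induction applies.
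\end{proof}

Now let $H$ be a forest on a set $V$ of $n$ vertices, and let $J$ be a finite ordered set. Suppose that each $v\in V$ is assigned an interval $I_v$ of $J$, and that every set $S_j=\{v: j\in I_v\}$ is nonempty. Define $G(H,I)$ as follows. Take the complete graph on $V\cup\{o\}$, delete the edges of $H$, and for each $j\in J$ add a vertex $z_j$ adjacent to the vertices in $S_j$.

For $a\in\F^{E(H)}$ let $A$ be the symmetric $V\times V$ matrix with entries $a_{vw}$ on the edges of $H$ and zeros elsewhere, and let
$$ \Theta(x)=\sum_{vw\in E(H)}a_{vw}x_vx_w. $$
Because $H$ is bipartite, $A$ has even rank $2r$, and in suitable coordinates $\Theta=x_1x_2+\cdots+x_{2r-1}x_{2r}$, with $\ker A$ spanned by the remaining basis vectors. This is true in every characteristic. It also applies to the principal submatrix $A_j$ indexed by $S_j$, whose rank we call $2r_j$. We regard $\F^{S_j}$ as a subspace of $\F^V$. If $A_jx=\one$ has a solution $x\in\F^{S_j}$, then $\rho_j=\Theta(x)$ is independent of the solution chosen. For $t\in\F$ put
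$$ \omega_j(t)=\begin{cases} q-1, & t=0,\\ -\psi(t\rho_j), & t\neq0 \text{ and } A_jx=\one \text{ is solvable},\\ 0, & \text{otherwise.}\end{cases} $$
Finally, for $Z\subseteq J$ let $\iota_Z(a)$ be the number of linearly independent families $(y_j)_{j\in Z}$ with
$$ y_j\in\F^{S_j},\qquad Ay_j=0,\qquad \one\cdot y_j=0. $$

\begin{proposition}\label{prop:sum}
For $G=G(H,I)$ we have $g_G(q)=\sum_{s\in\F^J}W(s)$, where
\begin{equation}\label{eq:W}
 W(s)=q^{\binom{n+1}{2}-\#E(H)}\sum_{a,\,Z}\varphi(n-\#Z,r)\,\iota_Z(a)\prod_{j\in J-Z}q^{\#S_j-1-r_j}\,\omega_j(s_j).
\end{equation}
Here $a$ runs over $\F^{E(H)}$, and $Z$ over the subsets of $\{j:s_j=0\}$. Terms with $\iota_Z(a)=0$ are omitted.
\end{proposition}

The proof detects prescribed zeros in a matrix by characters, as is done in \cite{lm,rav}.

\begin{proof}
Let $y_j\in\F^{S_j}$ list the values of the edges at $z_j$, let $Y$ be the matrix with columns $y_j$, and let $c_j=\one\cdot y_j$. By the Matrix-Tree Theorem, $Q_G$ is the determinant of the Laplacian with the row and column of $o$ deleted, namely
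$$ \begin{bmatrix} M&-Y\\ -Y^t&\mathrm{diag}(c_j)\end{bmatrix}. $$
Fix $Y$. As in \cite[Thm.~3.3]{stanley}, the edges at $o$ make the diagonal of $M$ free, so $M$ runs once through the symmetric matrices that vanish on $E(H)$. Put
$$ Z=\{j:c_j=0\},\qquad U=\mathrm{span}\{y_j:j\in Z\},\qquad M'=M-\sum_{j\notin Z}y_jy_j^t/c_j. $$
Eliminating the rows and columns $z_j$ with $j\notin Z$ shows that $Q_G\neq0$ if and only if the $y_j$ with $j\in Z$ are independent and the form $M'$ is nondegenerate on $U^\perp$.

Let $\langle a,M\rangle=\sum_{vw\in E(H)}a_{vw}M_{vw}$. The indicator that $M$ vanishes on $E(H)$ is $q^{-\#E(H)}\sum_a\psi(\langle a,M\rangle)$, and
$$ \langle a,M\rangle=\langle a,M'\rangle+\sum_{j\notin Z}\Theta(y_j)/c_j. $$
We must therefore sum $\psi(\langle a,M'\rangle)$ over all symmetric $M'$ that are nondegenerate on $U^\perp$. This set is invariant under adding $xy^t+yx^t$ for $y\in U$ and $x\in\F^V$. Since $\langle a,xy^t+yx^t\rangle=x^tAy$, the sum is zero unless $AU=0$. If $AU=0$, choose coordinates that put $\Theta$ in the above normal form and in which $U$ is spanned by the last $\#Z$ basis vectors. The sum is then $q^{\binom{n+1}{2}}\varphi(n-\#Z,r)$. Summing over the $y_j$ with $j\in Z$ produces the factor $\iota_Z(a)$.

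For $j\notin Z$ write $y_j=cx$ with $\one\cdot x=1$. The sum over $y_j$ becomes
$$ \sum_{c\neq0}\ \sum_{\one\cdot x=1}\psi(c\Theta(x))=\frac1q\sum_{c\neq0}\sum_{\lambda\in\F}\psi(-\lambda)\sum_{x\in\F^{S_j}}\psi(c\Theta(x)+\lambda\,\one\cdot x). $$
For $\lambda=0$ the innermost sum is $q^{\#S_j-r_j}$. For $\lambda\neq0$ it vanishes unless $\one$ is orthogonal to $\ker A_j$, that is, unless $A_jx_0=\one$ for some $x_0$. In that case $\one\cdot x_0=2\rho_j$, and the shift $x\mapsto x-(\lambda/c)x_0$ gives the value $q^{\#S_j-r_j}\psi(-\lambda^2\rho_j/c)$. Substitute $s_j=-\lambda^2/c$ and use $\sum_{\lambda\neq0}\psi(-\lambda)=-1$. The result is $q^{\#S_j-1-r_j}\sum_{s_j\in\F}\omega_j(s_j)$, and expanding the product over $j$ gives (\ref{eq:W}).
\end{proof}

For instance, let $H$ be a single edge, $J=\{1\}$ and $S_1=V$, so that $G$ is a four-cycle. Then $W(0)=(q-1)^2(q^2+q-1)$ and $W(s)=-1$ for $s\neq0$. The total is the known value $q(q-1)(q^2-2)$.

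\section{The polynomial terms.}\label{sec:poly}
We shall use the following fact repeatedly. View the nonzero entries of a matrix as edges joining rows to columns. If they form a forest, then the rank is the largest size of a matching, because each minor has at most one nonzero term. In particular the rank depends only on the positions of those entries.

Fix the \emph{support} $H'$ of $a$, the spanning subforest of $H$ formed by the edges with $a_{vw}\neq0$. For $B\subseteq V$ put
$$ \cK(B)=\ker A\cap\F^B,\qquad \epsilon(B)=\chi\bigl(\one\cdot\kappa=0\text{ for all }\kappa\in\cK(B)\bigr). $$
The numbers $r$, $r_j$ and $\dim\cK(B)$ depend only on $H'$. Moreover $\epsilon(B)=\prod_C\epsilon(B\cap C)$, where $C$ runs over the components of $H'$, and the factor for $C$ involves only the entries of $a$ in $C$.

\begin{lemma}\label{lem:int}
For fixed $Z$ and $H'$, the function $\iota_Z(a)$ is a linear combination of products $\epsilon(B_1)\cdots\epsilon(B_d)$, with Laurent polynomials independent of $a$ as coefficients.
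\end{lemma}

The proof uses the minimal-span bases of coding theory \cite{ks}. It is the reason for taking the sets $I_v$ to be intervals.

\begin{proof}
We are counting $V\times Z$ matrices $Y$ such that $AY=0$, $\one^tY=0$, row $v$ is supported in $I_v$, and the rows span $\F^Z$. Let $\nu(U)$ count the matrices that satisfy the first three conditions and have all their rows in the subspace $U\subseteq\F^Z$. M\"obius inversion gives
$$ \iota_Z(a)=\sum_U(-1)^cq^{\binom c2}\nu(U),\qquad c=\mathrm{codim}\,U. $$

Define the \emph{extent} of a nonzero vector to be the smallest interval of $Z$ containing its support. Choose a basis $u_1,\dots,u_d$ of $U$ whose extents $D_1,\dots,D_d$ have least total size, and scale each $u_i$ to have first nonzero entry $1$. The $D_i$ have distinct left ends and distinct right ends, since otherwise one basis vector could be used to shorten another. Hence a linear combination of the $u_i$ is supported in an interval if and only if every $u_i$ occurring in it is.

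Write $Y=\sum_i\kappa_iu_i$ with column vectors $\kappa_i\in\F^V$, and let $B_i=\{v:D_i\subseteq I_v\}$. The conditions on $Y$ now say that $\kappa_i\in\cK(B_i)$ and $\one\cdot\kappa_i=0$ for all $i$. Therefore
$$ \nu(U)=\prod_{i=1}^dq^{\dim\cK(B_i)-1}\bigl(1+(q-1)\epsilon(B_i)\bigr). $$

The set $\{D_i\}$ is determined by $U$, as $\dim(U\cap\F^D)=\#\{i:D_i\subseteq D\}$ for each interval $D$. It remains to count the subspaces belonging to a given set. There is one choice of $u_i$ if $\#D_i=1$, and there are $(q-1)q^{\#D_i-2}$ choices otherwise. Each $U$ arises from exactly $q^b$ choices of $(u_1,\dots,u_d)$, where $b$ counts the pairs $(l,i)$ with $D_l\subsetneq D_i$. So the number of subspaces is a Laurent polynomial.
\end{proof}

Call a forest \emph{narrow} if each component has at most three leaves. A component is then either a path or three paths with a common end. Subgraphs of narrow forests are narrow.

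\begin{lemma}\label{lem:narrow}
Let $C$ be a component of a narrow forest $H'$, and let $B_1,\dots,B_d$ be sets of vertices of $C$. The sum of $\epsilon(B_1)\cdots\epsilon(B_d)$ over $a\in(\F^\times)^{E(C)}$ is a Laurent polynomial.
\end{lemma}

\begin{proof}
A vector in $\cK(C)$ is determined by its values at two leaves, so $\dim\cK(C)\leq2$. Consequently $\sum_i\cK(B_i)=\cK(B)$, where $B$ is $\emptyset$, or $C$, or one of the $B_i$. A suitable $B$ can be read off from the dimensions of the spaces $\cK(B_i)$ and $\cK(B_i\cap B_l)$, so it is independent of $a$ and of the field. We are reduced to summing
$$ \epsilon(B)=q^{-\dim\cK(B)}\sum_{\kappa\in\F^B}\chi(A\kappa=0)\,\psi(\one\cdot\kappa). $$

Fix $\kappa$, with support $B'$, and let $\gamma$ be $\kappa$ with its zeros replaced by ones. The substitution $a'_{vw}=\gamma_v\gamma_wa_{vw}$ turns $A\kappa=0$ into the equations $\sum_{w\in B'}a'_{vw}=0$ for $v\in C$. The nonzero coefficients of this system form a subgraph of the subdivision of $C$, which is a tree. By inclusion-exclusion on the vanishing coordinates, the number of solutions in $(\F^\times)^{E(C)}$ is a polynomial in $q$ depending only on $B'$. Finally, the sum of $\psi(\one\cdot\kappa)$ over the $\kappa$ with support $B'$ is $(-1)^{\#B'}$.
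\end{proof}

Grouping the terms of (\ref{eq:W}) by $Z$ and $H'$, and applying Lemmas~\ref{lem:phi}, \ref{lem:int} and \ref{lem:narrow}, gives the following result.

\begin{proposition}\label{prop:zero}
If $H$ is narrow, then $W(0)$ is a Laurent polynomial.
\end{proposition}

\section{Schemes as systems of proportions.}\label{sec:sys}
We first move $X$ into a torus.

\begin{lemma}\label{lem:torus}
For each scheme $X$ of finite type over $\Z$ there is a closed subscheme $X'$ of $\{x\in\mathbb{G}_m^d:x_1\neq1\}$, for some $d\geq1$, such that $\#X(\F_q)-\#X'(\F_q)\in\Z[q]$. The classes of $X_\Q$ and $X'_\Q$ differ by an element of $\Z[\LL]$.
\end{lemma}

\begin{proof}
The scheme $\mathrm{Spec}\,\Z[t,(t^3-t)^{-1}]$ has $q-3+\chi(q\text{ even})$ points over $\F_q$, and none over $\F_2$. Remove the finitely many points of $X$ with residue field $\F_2$, and add a disjoint copy of this scheme for each one. We may thus assume that every residue field of $X$ contains an element other than $0$ and $1$.

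By Noetherian induction, $X$ can be partitioned into finitely many integral affine schemes $\mathrm{Spec}\,R_i$, where $R_i$ is generated by units and contains a unit $\lambda_i$ such that $\lambda_i-1$ is a unit. Indeed, near the generic point of a component we may adjoin such a $\lambda_i$ and invert finitely many nonzero elements.

Let $X'=\mathrm{Spec}\prod_iR_i$. The element $(1,\dots,\lambda_i,\dots,1)-1$ is a unit times the $i$th idempotent, so $\prod_iR_i$ is generated by finitely many units. Take these as coordinates, including $x_1=(\lambda_i)_i$.
\end{proof}

A \emph{system} consists of a connected graph $\Gamma$ (loops and multiple edges allowed), a base vertex $b$, and a finite set of quintuples $(p_1,\dots,p_5)$ of vertices for which $p_1p_2$, $p_2p_3$, $p_3p_4$ and $p_3p_5$ are edges. Vertices in a quintuple may coincide. A \emph{solution} is a function $\sigma:V(\Gamma)\to\F$ with $\sigma(b)=0$ such that each quintuple admits a $\xi\in\F$ with
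\begin{equation}\label{eq:prop}
 \sigma(p_1)-\sigma(p_2)=\xi\bigl(\sigma(p_3)-\sigma(p_2)\bigr),\qquad
 \sigma(p_5)-\sigma(p_3)=\xi\bigl(\sigma(p_4)-\sigma(p_3)\bigr).
\end{equation}
A solution is \emph{proper} if it takes different values at the ends of every edge. The next lemma is in the spirit of the von Staudt constructions behind Mn\"ev's theorem, on which \cite{bb} relies.

\begin{lemma}\label{lem:sys}
For $X'$ as in Lemma~\ref{lem:torus} there is a system with the following properties over every field $\F$.
\begin{enumerate}
\item[(a)] Every nonzero solution is proper.
\item[(b)] The proper solutions correspond bijectively to the pairs $(t,x)\in\F^\times\times X'(\F)$. The correspondence is $\sigma=t\sigma_x$, where the values of $\sigma_x$ are integer polynomials in $x$ that include $1,x_1,\dots,x_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin with vertices $b,b_0,\dots,b_d$, the edges $bb_i$, and the edge $b_0b_1$. The proper solutions are given by $\sigma(b_0)=t$ and $\sigma(b_i)=tx_i$, where $t$ and the $x_i$ are nonzero and $x_1\neq1$.

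Given a walk $p_1p_2p_3p_4$, we may add a new vertex $p_5$ adjacent to $p_3$, together with the quintuple $(p_1,\dots,p_5)$. Each proper solution extends uniquely, and the extension is proper. Say that $\delta$ is \emph{available} at $p$ if $\sigma(p')-\sigma(p)=\delta$ for some neighbor $p'$. Taking $p_4=p_2$ shows that if $\delta$ is available at $p_2$, then $-\delta$ can be made available at any neighbor $p_3$. Since the graph is connected and contains a triangle, both $\delta$ and $-\delta$ can then be made available at any vertex, by means of a new neighbor. Taking $p_2=b$ and $p_3=b_0$ produces $\delta\delta'/t$ from $\delta$ and $\delta'$. Hence $\pm t$ times any monomial in $x$ can be made available anywhere.

Write each defining polynomial of $X'$ as a sum of signed monomials, and build a path from $b$ whose increments are $t$ times these terms. When all the paths have been built, identify their last vertices with $b$. Property (b) now holds.

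Finally, for every walk $p_1p_2p_3$ in the present graph, add a vertex and a quintuple as above with $p_4=p_2$. This preserves (b). In any solution, the first equation of (\ref{eq:prop}) shows that $\sigma(p_1)\neq\sigma(p_2)$ implies $\sigma(p_2)\neq\sigma(p_3)$. By connectedness, the differences along the old edges are all zero or all nonzero. On a new edge we have $\sigma(p_5)-\sigma(p_3)=\sigma(p_2)-\sigma(p_1)$, so (a) follows.
\end{proof}

\section{The construction of the graph.}\label{sec:graph}
In this section we prove Theorem~\ref{thm:g}. Take $X'$ and a system as in Section~\ref{sec:sys}. Choose a closed walk from $b$ that uses every edge of $\Gamma$, and let $L$ be its length. Repeat it $16$ times to obtain a walk $\tau_0,\tau_1,\dots,\tau_k$, where $k=16L$. Any $L$ consecutive steps use every edge. Put $h=k/2$ and $J=\{0,1,\dots,k+1\}$, and write $(\alpha,\beta]=\{\alpha+1,\dots,\beta\}$.

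The components of $H$ will be called \emph{gates}. A gate consists of a \emph{root} edge $uv$ and some \emph{arms}. An arm is a further edge $ww'$, attached by a \emph{link} joining $w$ to $u$ or to $v$. The root and the arms are the \emph{pivots} of the gate, and they form a perfect matching. In an \emph{ordinary} gate the two ends of each pivot receive the same interval. We use the following gates, of which the first two kinds are ordinary.

\begin{itemize}
\item \emph{Equality gates.} There is one for each pair $0\leq\alpha\leq h\leq\beta\leq k$ with $\alpha<\beta$ and $\tau_\alpha=\tau_\beta$. The root has interval $(\alpha-1,\beta]$. There is one arm, attached at $v$, with interval $(\alpha,\beta+1]$.

\item \emph{Proportion gates.} There is one for each quintuple. Choose times $\alpha_1<\cdots<\alpha_4<\beta_1<\cdots<\beta_4$, the $i$th of the eight lying in $[(2i-2)L,(2i-1)L)$, at which the walk visits
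$$ p_2,\ p_1,\ p_2,\ p_4,\ p_3,\ p_3,\ p_5,\ p_3, $$
in this order. The root has interval $(\alpha_2,\beta_3]$. One arm is attached at $u$ and has interval $(\alpha_3,\beta_2]$. Two arms are attached at $v$ and have intervals $(\alpha_1,\beta_1]$ and $(\alpha_4,\beta_4]$.

\item \emph{Two end gates.} The first has one arm, attached at $v$, with
$$ I_u=\{1,2\},\qquad I_v=\{0,1,2\},\qquad I_w=I_{w'}=\{0,1\}. $$
The second is its image under $j\mapsto k+1-j$.
\end{itemize}

The forest $H$ is narrow, and its number $n=2m$ of vertices is divisible by $4$. The equality gate for $(\alpha,\beta)=(0,k)$ meets every $S_j$. Let $G=G(H,I)$. For $s\in\F^J$ we write $s(I)=\sum_{j\in I}s_j$. We also put
$$ \eta(t)=\sum_{d\neq0}\psi(t/d)=q\,\chi(t=0)-1. $$

Two observations govern the computation. The first is that $A_jx=\one$ is unsolvable when $A_j$ has a zero row. Thus if $s_j\neq0$, and a pivot is the only edge at one of its ends in the subgraph of $H$ induced on $S_j$, then that pivot has a nonzero entry in every nonzero term of $W(s)$. We say that $j$ \emph{forces} the pivot. The second observation is the following lemma.

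\begin{lemma}\label{lem:gate}
Suppose that all pivots of an ordinary gate are forced. Let $I_0$ be the interval of the root and $I_1,I_2,\dots$ those of the arms. Put $\gamma(j)=\xi$ if the gate has an arm at $u$ whose interval contains $j$, and $\gamma(j)=1$ otherwise. Then the sum over the entries of the gate splits off from $W(s)$ as the factor
\begin{equation}\label{eq:gate}
 \sum_\xi\ \eta\Bigl(\sum_{j\in I_0}s_j\gamma(j)\Bigr)\ \prod_{i\geq1}\eta(s(I_i))\prod_{\text{arms $i$ at }v}q\,\chi\Bigl(\sum_{j\in I_0\cap I_i}s_j\gamma(j)=0\Bigr).
\end{equation}
Here $\xi$ runs over $\F$ if there is an arm at $u$, and the sum is omitted otherwise.
\end{lemma}

\begin{proof}
Restrict (\ref{eq:W}) to terms in which the pivot entries $d_0,d_1,\dots$ are nonzero. The block of the gate in $A$, and its block in each $A_j$, are then nonsingular whatever the link entries $\ell_i$ may be. So $\ker A$, $\iota_Z(a)$, $r$, $r_j$ and the solvability of $A_jx=\one$ do not depend on the entries of the gate. These entries occur only in the $\rho_j$, and $\rho_j$ is a sum of contributions from the separate gates.

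Put $\theta_i=-\ell_i/d_i$. Let $\gamma_u(j)$ be $1$ plus the sum of $\theta_i$ over the arms at $u$ with $j\in I_i$, and define $\gamma_v(j)$ likewise. A solution of $A_jx=\one$ has $x_w=1/d_i$ on each arm present in $S_j$. If the root is present, then $x_v=\gamma_u(j)/d_0$ and $x_u=\gamma_v(j)/d_0$. Hence the gate contributes
\begin{equation}\label{eq:rho}
 \sum_{i\geq1}\frac{\chi(j\in I_i)}{d_i}+\chi(j\in I_0)\,\frac{\gamma_u(j)\gamma_v(j)}{d_0}
\end{equation}
to $\rho_j$. Note that $\gamma_u=\gamma$, with $\xi=1+\theta_i$ for the arm at $u$. Now sum $\psi(\sum_js_j\rho_j)$, first over the $\theta_i$ for the arms at $v$, in which the argument is affine, and then over the pivot entries.
\end{proof}

\begin{proposition}\label{prop:top}
Suppose that $(s_1,\dots,s_k)\neq0$. Then $W(s)=0$ unless there is a proper solution $\sigma$ with $s_j=\sigma(\tau_j)-\sigma(\tau_{j-1})$ for $1\leq j\leq k$. For each proper solution, the sum of $W(s)$ over $s_0$ and $s_{k+1}$ is $q^N$, where $N\geq0$ depends only on $H$ and $I$.
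\end{proposition}

\begin{proof}
\emph{Equality gates.} If $s((\alpha,\beta])\neq0$, then $s_j\neq0$ for some $j\in(\alpha,\beta]$. This $j$ forces both pivots, and (\ref{eq:gate}) vanishes. We may therefore assume that $s((\alpha,\beta])=0$ for every equality gate. Each vertex of $\Gamma$ is visited both before and after time $h$, so $s_1+\cdots+s_j$ depends only on $\tau_j$. Call this value $\sigma(\tau_j)$. The function $\sigma$ vanishes at $b$ and is not constant. Hence any $L$ consecutive indices in $\{1,\dots,k\}$ include one with $s_j\neq0$.

\emph{Proportion gates.} Such an index in $(\alpha_2,\alpha_3]$ forces the root, and such an index in $(\alpha_4,\beta_1]$ forces the three arms. So Lemma~\ref{lem:gate} applies. The two sums that must vanish in (\ref{eq:gate}) are taken over $(\alpha_2,\beta_1]$ and $(\alpha_4,\beta_3]$, and they equal
$$ \sigma(p_2)-\sigma(p_1)+\xi\bigl(\sigma(p_3)-\sigma(p_2)\bigr)\quad\text{and}\quad \xi\bigl(\sigma(p_3)-\sigma(p_4)\bigr)+\sigma(p_5)-\sigma(p_3). $$
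These are the equations (\ref{eq:prop}). Thus $W(s)=0$ unless $\sigma$ is a solution, and by Lemma~\ref{lem:sys}(a) it is then proper. Assume this from now on, so that $s_1,\dots,s_k$ are all nonzero.

\emph{End gates.} Consider the first one, and use the notation of Lemma~\ref{lem:gate}. The index $1$ forces both pivots. The blocks of the gate in $A$, $A_1$ and $A_2$ are then nonsingular, and its block in $A_0$ has rank two, whatever $\ell_1$ may be. By (\ref{eq:rho}) it contributes $1/d_1+(1+\theta_1)/d_0$ to $\rho_1$ and $1/d_0$ to $\rho_2$. If $s_0=0$, the sum over $\theta_1$ therefore vanishes. If $s_0\neq0$, then the equations of $A_0x=\one$ at $v,w,w'$ are solvable exactly when $\theta_1=-1$, and the gate contributes $1/d_1$ to $\rho_0$. In this case it yields the factor $\eta(s_0+s_1)\eta(s_2)=-\eta(s_0+s_1)$. The second end gate behaves in the same way with respect to $s_{k+1}$.

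\emph{The value.} We are left with vectors $s$ having no zero coordinate. Then $Z=\emptyset$, every pivot is forced, $r=m$, and each $r_j$ is constant. An equality gate yields $q\,\eta(s_\alpha)\eta(s_{\beta+1})=q$. In a proportion gate exactly one $\xi$ satisfies (\ref{eq:prop}), and the four arguments of $\eta$ are
$$ \sigma(p_5)-\sigma(p_3),\quad \sigma(p_3)-\sigma(p_2),\quad \sigma(p_3)-\sigma(p_2),\quad \sigma(p_3)-\sigma(p_4). $$
All are nonzero, so the gate yields $q^2$. Since $\sum_{s_0\neq0}\eta(s_0+s_1)=(q-1)-(q-2)=1$, each end gate yields $-1$ after summation over $s_0$ or $s_{k+1}$.

The minus signs in the $\omega_j$ give $(-1)^{k+2}=1$. By Lemma~\ref{lem:phi} we have $q^{\binom{n+1}{2}}\varphi(n,m)=q^{m^2}$, as $m$ is even. The total is therefore a fixed power of $q$. Its exponent is nonnegative because $m^2\geq\#E(H)$ and $\#S_j-1-r_j\geq0$.
\end{proof}

\begin{proposition}\label{prop:rest}
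The sum of $W(s)$ over all $s$ with $s_1=\cdots=s_k=0$ is a Laurent polynomial.
\end{proposition}

\begin{proof}
Fix $s_0$, $s_{k+1}$, the set $Z$ and the support $H'$, and expand $\iota_Z(a)$ by Lemma~\ref{lem:int}. For each product of $\epsilon$'s, the sum over $a$ factors over the gates. A gate disjoint from $S_0\cup S_{k+1}$ gives a Laurent polynomial by Lemma~\ref{lem:narrow}.

Every other gate is a path with consecutive entries $d_0,\ell_1,d_1$. On it, the product of $\epsilon$'s is constant, except that it may be $\chi(d_0=\ell_1)$ when $d_1=0$, or $\chi(\ell_1=d_1)$ when $d_0=0$. A nonzero $s_0$ or $s_{k+1}$ has the following effect. In an equality gate meeting $S_0$, a nonzero $s_0$ requires $d_0\neq0$ and contributes $\psi(s_0/d_0)$. In an equality gate meeting $S_{k+1}$, a nonzero $s_{k+1}$ requires $d_1\neq0$ and contributes $\psi(s_{k+1}/d_1)$. In an end gate, the relevant $s_j$, if nonzero, requires $\ell_1=d_1\neq0$ and contributes $\psi(s_j/d_1)$.

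These conditions never tie $d_0$ to $d_1$. So the sum over the gate is zero or a product of factors $q-1$ and $-1$, and it depends on $s_0$ and $s_{k+1}$ only through which of them vanish. Summing over $s_0$ and $s_{k+1}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
There are $(q-1)\cdot\#X'(\F_q)$ proper solutions. By Propositions~\ref{prop:sum}, \ref{prop:top} and \ref{prop:rest} and Lemma~\ref{lem:torus}, the difference $g_G(q)-(q-1)q^N\cdot\#X(\F_q)$ is a Laurent polynomial. It is an integer at every prime, so it lies in $\Z[q]$. Its value at every prime $q$ is divisible by $q-1$, because $Q_G$ is homogeneous of positive degree. Hence it vanishes at $q=1$.
\end{proof}

\section{Kontsevich's function.}\label{sec:f}
For a connected graph $G$, let $G^\sharp$ be obtained by replacing each edge with an edge in series with two parallel edges.

\begin{lemma}\label{lem:sharp}
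We have
$$ f_{G^\sharp}(q)=\bigl(q(q-1)\bigr)^{\#E(G)}\sum_Fg_{G/F}(q), $$
where $F$ runs over the acyclic subsets of $E(G)$.
\end{lemma}

\begin{proof}
Let $x$ be the variable of the series edge replacing $e$, and let $y,z$ be those of the parallel edges. Put $\mu_e=y+z$ and $\nu_e=x(y+z)+yz$. Then
$$ P_{G^\sharp}=\sum_T\prod_{e\in T}\mu_e\prod_{e\notin T}\nu_e, $$
summed over the spanning trees of $G$. This vanishes if some $(\mu_e,\nu_e)=(0,0)$. Each point $[\mu_e:\nu_e]$ of the projective line arises from exactly $q(q-1)$ triples $(x,y,z)$. Now let $F=\{e:\nu_e=0\}$, and normalize $\mu_e=1$ on $F$ and $\nu_e=1$ off $F$. The sum becomes $Q_{G/F}(\mu)$ if $F$ is acyclic, and $0$ otherwise.
\end{proof}

Modify the construction of Section~\ref{sec:graph} by discarding the end gates, taking $J=\{1,\dots,k\}$, and intersecting all intervals with $J$. Call the resulting graph $G_0$. Every gate is now ordinary, and every interval has the form $(\alpha,\beta]$ with $\alpha\leq h\leq\beta$. In particular, any union of the $I_v$ is an interval.

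The proof of Proposition~\ref{prop:top} applies to $G_0$ with one change. An equality gate has a factor $\eta(0)=q-1$ in place of $-1$ if $\alpha=0$, and another if $\beta=k$. The two halves of the walk are identical, so the number $c$ of these factors is even. Together with Proposition~\ref{prop:zero}, this gives
\begin{equation}\label{eq:g0}
 g_{G_0}(q)=q^{N_0}(q-1)^{c+1}\cdot\#X(\F_q)+(\text{a Laurent polynomial})
\end{equation}
for some $N_0\geq0$.

\begin{proposition}\label{prop:contr}
If $F\subseteq E(G_0)$ is acyclic and nonempty, then $g_{G_0/F}(q)$ is a Laurent polynomial.
\end{proposition}

\begin{proof}
Let $J'$ be the set of $j$ such that no edge of $F$ meets $z_j$. For $j\notin J'$ choose an edge $z_jv_j\in F$. Let $H_F$ be $H$ with the edges $v_jw$ removed, for all $j\notin J'$ and $w\in S_j$. The components of $F$ partition $V\cup\{o\}$ into \emph{blocks}. Up to loops and parallel edges, each of which multiplies $g$ by $q$, the graph $G_0/F$ is obtained by forming $G(H_F,I)$ on the index set $J'$ and identifying the vertices of each block.

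Let $\Delta\subseteq\F^V$ consist of the vectors whose sum is zero on every block not containing $o$. The identification restricts the reduced Laplacian form to vectors whose $V$-part lies in $\Delta^\perp$. The proof of Proposition~\ref{prop:sum} therefore applies with $U$ replaced by $\Delta+U$. It gives (\ref{eq:W}) for $H_F$ and $J'$, with three changes: $a$ must satisfy $A\Delta=0$, the first argument of $\varphi$ is $n-\dim\Delta-\#Z$, and $\iota_Z$ counts families that are independent modulo $\Delta$. We extend $a$ and $s$ by zeros to $E(H)$ and $J$.

\emph{Case 1: $s\neq0$.} If all pivots of a gate are forced and the gate contains some $v_j$, then $W(s)=0$, because the pivot at $v_j$ has been removed. If it contains no $v_j$, then none of its edges has been removed. Lemma~\ref{lem:gate} then holds as before, since the new conditions involve $a$ only through $\ker A$. As in Proposition~\ref{prop:top}, it follows that $W(s)=0$ unless $s$ comes from a proper solution. In that event $J'=J$ and every pivot is forced, so $A$ is nonsingular and $\Delta=0$. This contradicts $F\neq\emptyset$. Hence $W(s)=0$.

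\emph{Case 2: $s=0$.} Fix $Z$ and the support $H'$. The condition $A\Delta=0$ says that rows of $A$ in the same block are equal, and that rows in the block of $o$ vanish. As $H'$ is a forest, two equal nonzero rows belong to leaves with a common neighbor. So either no $a$ qualifies, or merging each block to a point turns $H'$ into a narrow forest $\bar H$. In the latter case the block of $o$ is an isolated vertex of $\bar H$, and the qualifying $a$ correspond bijectively to the vectors $\bar a\in(\F^\times)^{E(\bar H)}$.

Give each block the union of the intervals of its members in $V$, which is again an interval (possibly empty). For $y\in\F^V$ let $\bar y$ be its vector of block sums. Then $\one\cdot y=\one\cdot\bar y$, and $Ay=0$ if and only if $\bar A\bar y=0$. The map $y\mapsto\bar y$ sends $\F^{S_j}$ onto $\F^{\bar S_j}$, and its kernel on $\one^\perp$ is $\Delta\cap\one^\perp$. Thus the modified $\iota_Z(a)$ is a fixed power of $q$ times the ordinary $\iota_Z(\bar a)$ for $\bar H$. Its sum over $\bar a$ is a Laurent polynomial by Lemmas~\ref{lem:int} and \ref{lem:narrow}. The other factors of (\ref{eq:W}) depend only on $Z$, $H'$ and $F$.
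\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
By Lemma~\ref{lem:sharp}, equation (\ref{eq:g0}) and Proposition~\ref{prop:contr}, the function $f_{G_0^\sharp}(q)$ has the required form with a Laurent polynomial $R$. Integrality again gives $R\in\Z[q]$. To make the graph simple, subdivide one edge of each parallel pair. Each subdivision multiplies $f$ by $q$.
\end{proof}

\section{The Grothendieck ring.}\label{sec:k0}
To pass from point counts to classes we use the Grothendieck ring with exponentials of Cluckers and Loeser \cite{cl}, as presented in \cite[\S1.1]{cll}. Over a base variety $S$ it is generated by symbols $[Y,\phi]$, where $Y$ is an $S$-variety and $\phi:Y\to\mathbb{A}^1$ is a morphism. The relations are those of cutting and pasting, together with $[Y\times\mathbb{A}^1,\mathrm{pr}_2]=0$. The symbol stands for the sum of $\psi(\phi)$ over the fibers of $Y\to S$. The following facts are proved in \cite[\S1.1]{cll}.
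\begin{enumerate}
\item[(i)] The map $[Y]\mapsto[Y,0]$ embeds the ordinary Grothendieck ring.
\item[(ii)] An element over $S$ is zero if it is zero over the residue field of every point of $S$.
\item[(iii)] Over any field, the sum of $\psi(\phi)$ for a linear form $\phi$ on $\mathbb{A}^d$ is $\LL^d$ if $\phi=0$, and is $0$ otherwise.
\end{enumerate}
By (ii), an inner sum may be evaluated with the outer variables fixed in an extension field of $\Q$.

With these rules, Sections~\ref{sec:sum} and \ref{sec:poly}, Lemmas~\ref{lem:sys} and \ref{lem:gate}, and Propositions~\ref{prop:top} and \ref{prop:rest} hold over $\Q$ with $\LL$ in place of $q$, once $\LL$ is inverted. Indeed, all our sums run over constructible sets, all arguments of $\psi$ are piecewise regular, and all changes of variables are piecewise isomorphisms. Every character sum was evaluated by (iii), and we divided only by bounded powers of $q$. Two counts were taken from elsewhere. The Gaussian coefficients behind M\"obius inversion are the classes of Grassmannians, by the Schubert decomposition. The recurrence for $g_{K_n}$ in the first proof of \cite[Thm.~4.1]{stanley} splits the borders of a matrix into affine spaces and their differences, and this is valid over any field.

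We may not cancel $\LL-1$, however, since it might be a zero divisor. We avoid this factor by fixing the value of one edge.

\begin{proof}[Proof of Theorem~\ref{thm:am}]
Every variety over $\Q$ has a model of finite type over $\Z$, so it suffices to treat $X'_\Q$ for $X'$ as in Lemma~\ref{lem:torus}. Add to the forest of Section~\ref{sec:graph} one more component, a single edge $e$ whose ends have the interval $\{1\}$, and let $G=G(H,I)$. Let $Y_1$ be the variety defined by $Q_{G+e}\neq0$ and $x_e=1$. The condition $M_e=0$ in the proof of Proposition~\ref{prop:sum} now reads $M_e=-1$. So $[Y_1]$ is given by that proposition, with an additional factor $\psi(a_e)$ in (\ref{eq:W}).

In Proposition~\ref{prop:rest} the new component contributes a constant if $a_e=0$, and the factor $\sum_{a_e\neq0}\psi(a_e)=-1$ otherwise. In Proposition~\ref{prop:top} the vanishing arguments are unaffected. For a proper solution $t\sigma_x$ the index $1$ forces $e$, which contributes $\sum_{a_e\neq0}\psi(s_1/a_e+a_e)$. Here $s_1$ is $t$ times a nowhere vanishing function of $x$, so summing over $t\neq0$ and then over $a_e$ gives $(-1)^2=1$. Consequently, for some $N$,
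$$ [Y_1]\in\pm\LL^N[X'_\Q]+\Z[\LL,\LL^{-1}]. $$

Let $Y^Q(G)$ and $Y^P(G)$ be the complements of $Q_G=0$ and $P_G=0$ in projective space. Then $[Y_1]=[Y^Q(G+e)]-[Y^Q(G)]$. We now argue as in \cite[Prop.~2.1]{stanley}. The parts of $Y^Q(G)$ and $Y^P(G)$ with no zero coordinate are isomorphic under inversion of the coordinates. Setting a variable to zero deletes the edge in $Q_G$ and contracts it in $P_G$ (or gives $0$, in the case of a loop). By inclusion-exclusion, each $[Y^Q(G)]$ is an integer combination of the classes $[Y^P(G')]$ of connected minors $G'$. Each of these is a polynomial in $\LL$ minus the class of the hypersurface $P_{G'}=0$. Finally, $1$ is the class of the hypersurface of a cycle of length two.
\end{proof}

\section{Some limitations.}\label{sec:lim}
The shape of the formula in Theorem~\ref{thm:g} cannot be simplified.

\begin{proposition}\label{prop:sharp}
Let $X=\mathrm{Spec}\,\F_2$, and suppose that
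$$ g_G(q)=C(q)\cdot\#X(\F_q)+D(q) $$
for all $q$, where $C,D\in\Z[q]$ and $C\neq0$. Then $q(q-1)$ divides $C$, and $D\neq0$.
\end{proposition}

\begin{proof}
Since $g_G$ is not a polynomial, $G$ is connected, has at least two vertices, and is not a tree. So $Q_G$ is homogeneous, of positive degree less than its number of variables. Homogeneity shows that $q-1$ divides $g_G(q)$. By Ax's theorem \cite{ax}, the number of zeros of a polynomial of degree less than its number of variables is divisible by $q$, so $q$ also divides $g_G(q)$. Letting $q$ run through the odd primes gives $D(0)=D(1)=0$ and $D\neq0$. Letting it run through the powers of $2$ then gives $C(0)=C(1)=0$.
\end{proof}

Theorem~\ref{thm:am} is sharp as well. The class $\LL$ must be inverted, by \cite{am}. Also, the projective hypersurfaces cannot be replaced by the affine complements $P_G\neq0$. The class of such a complement is a power of $\LL$ or a multiple of $\LL-1$. Every element of their span therefore has a Hodge--Deligne polynomial that is constant modulo $uv-1$, whereas an elliptic curve gives $2-u-u^{-1}$.

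We do not know whether $N'=1$ can be achieved in Theorem~\ref{thm:f}; our proof spends a factor $q-1$ on every edge of $G_0$. The exponent $N$ in our theorems also grows with the presentation of $X$, and we have not tried to minimize it. Finally, all our graphs contain a large complete graph as a minor and have vertices of large degree. Do Theorems~\ref{thm:g} and \ref{thm:f} remain true for planar graphs, or for the graphs of $\phi^4$ theory studied in \cite{bs,schnetz}?

\end{document}
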